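\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mixing of periodically forced Navier--Stokes equations by compactness]{Mixing of 2D Navier--Stokes equations with time-periodic forcing and degenerate noise by compactness of the transition operator}
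\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu and Lu on the 2D Navier--Stokes equations with a time-periodic force and a degenerate white noise. The theorem asserts exponential mixing of a unique periodic invariant measure in a weighted Wasserstein metric, laws of large numbers, a central limit theorem and, for large viscosity, the existence of an attracting random periodic solution. The main step is to show that the transition operator over one period is compact on a weighted space of $C^1$ functions. This takes one weak limit and one Gaussian integration by parts. Mixing then reduces to a maximum principle for eigenfunctions. No estimate of the Malliavin matrix, no construction of a control and no Harris-type theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time statistics of the vorticity equation on $\mathbb T^2=\R^2/2\pi\Z^2$,
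\begin{equation}\label{NS}
dw+B(w,w)\,dt=\nu\Delta w\,dt+f(t)\,dt+G\,dW,\quad t>s,\qquad w(s)=x\in H.
\end{equation}
The phase space $H$ consists of the real $L^2$ functions of mean zero, with norm $\|\cdot\|$, and $H_k$ is the Sobolev space with norm $\|w\|_k=\|(-\Delta)^{k/2}w\|$. We write $B(u,w)=(\mathcal Ku)\cdot\nabla w$, where $\mathcal K$ is the Biot--Savart operator. The force $f\in C(\R,H)$ has period $\cT>0$. The noise is $GW=\sum_{l=1}^dg_lW_l$, where the $g_l\in H$ are smooth and $W$ is a two-sided Brownian motion in $\R^d$, realized on the canonical space $(\Omega,\mathcal F,\PP)$.

Let $\cP_{s,t}$ be the transition operators of \eqref{NS}, and let $\cP^*_{s,t}$ be their duals on the set $\cP(H)$ of probability measures. A \emph{periodic invariant measure} is a family $(\mu_t)_{t\in\R}$ in $\cP(H)$ with $\cP_{s,t}^*\mu_s=\mu_t$ and $\mu_{t+\cT}=\mu_t$. Convergence is measured, as in \cite{HM08}, by means of
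\[
V(x)=e^{\eta\|x\|^2},\qquad \rho(x,y)=\inf_u\int_0^1V(u(r))\|\dot u(r)\|\,dr,
\]
where $\eta>0$ is small and $u$ runs over differentiable paths from $x$ to $y$. The associated $1$-Wasserstein distance is also called $\rho$, and $\cP_1(H)$ is the set of measures at finite distance from $\delta_0$.

The directions reached by the noise are described by $\widetilde B(u,w)=-B(u,w)-B(w,u)$ and
\[
A_1=\{g_1,\dots,g_d\},\quad A_{k+1}=A_k\cup\{\widetilde B(g,g_l):g\in A_k,\ l\le d\},\quad A_\infty=\overline{\operatorname{span}\textstyle\bigcup_kA_k}.
\]
Let $c_0$ be the constant in Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le c_0\|w\|\|w\|_1$. With $\|f\|_\infty=\sup_t\|f(t)\|$ and $\cB_0=\sum_l\|g_l\|^2$, the two Grashof numbers are
\[
G_1=\|f\|_\infty/\nu^2,\qquad G_2=(G_1^2+\cB_0/\nu^3)^{1/2}.
\]
We give a new proof of the following result of Liu and Lu \cite{LL21}. Precise statements are in Section \ref{sec:prelim}.

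\medskip
\noindent{\bf Main Theorem.} {\it
\begin{enumerate}
\item Let $G_1<1/c_0$.
\begin{enumerate}[(i)]
\item If $A_\infty=H$, there is exactly one periodic invariant measure. It belongs to $C(\R,\cP_1(H))$ and is exponentially mixing in the metric $\rho$.
\item If $A_\infty\ne H$ is invariant under \eqref{NS}, the same is true of the equation restricted to $A_\infty$.
\item In both cases the weak law of large numbers holds in continuous time, and the weak law of large numbers and the central limit theorem hold along periodic times.
\end{enumerate}
\item Let $G_2<1/c_0$. Then there is exactly one random periodic solution. It attracts bounded sets exponentially, forward and in the pullback sense, and its law is the only periodic invariant measure.
\end{enumerate}}
\medskip

For autonomous equations with degenerate noise, unique ergodicity and the spectral gap are due to Hairer and Mattingly \cite{HM06,HM08,HM11}, who built on work of Mattingly and Pardoux \cite{MP06}. Periodic forces with nondegenerate noise were treated in \cite{DD08}. The proof in \cite{LL21} follows Hairer and Mattingly. It bounds the small eigenvalues of the Malliavin matrix through estimates on Wiener polynomials, builds an anticipating control from a regularized inverse of that matrix, and derives a gradient inequality. This is fed into a Harris-type argument with three scales. The later paper \cite{LL22} treats quasi-periodic forces at every viscosity by the same scheme, combined with approximate controllability.

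A softer approach uses only that the derivative of the solution in the initial state is compact, while its derivative in the noise has dense range. This pair of properties was exploited by Kuksin, Nersesyan and Shirikyan \cite{KNS20} for bounded noise, and recently by Lian, Liu and Lu \cite{LLL26} and by Liu and Lu \cite{LL26} for Brownian noise; see also \cite{LinLL26}. The criterion of \cite{LL26} is the closest earlier result. There, finite-rank controls are patched together over compact sets of states and noise paths. The resulting anticipating shift of the path is turned into a coupling by a Gaussian change of variables, and a weak Harris argument gives contraction for a distance-like function involving a fractional power of the norm. That criterion is designed to cover equations without smoothing, which we do not consider.

We start from the same two properties, but construct no control. Instead we prove that
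\begin{center}
\emph{$\cP_{0,\cT}$ is a compact operator on the space of $C^1$ functions weighted by $V$.}
\end{center}
The reason is as follows. Suppose that $\phi_n$ is bounded in this space and tends to zero pointwise, and let $Y$ be a weak limit of the random vectors $\nabla\phi_n(w(\cT))$. Integration by parts shows that $Y$ is orthogonal to the range of the derivative in the noise, so $Y=0$. Compactness of the derivative in the initial state turns this weak convergence into $\nabla\cP_{0,\cT}\phi_n\to0$. Once the operator is known to be compact, a spectral gap only requires that eigenfunctions with eigenvalue of modulus at least one be constant. The gap is obtained directly in the norm dual to $\rho$, so the rest of part (1) follows quickly. The argument gives no explicit mixing rate.

We have not found this compactness theorem in the literature. The other ingredients are known in substance, and we prove them for completeness. The dense range property goes back to \cite{MP06}, and a pathwise version appears in \cite{LLL26}. We replace the quadratic variation used there by nondifferentiability of Brownian paths, in the spirit of true roughness \cite{FS13}. The Lyapunov structure is that of \cite{HM08}. The integration by parts is the one that shows the Malliavin derivative to be closable \cite{Nua06}. Studying a Markov operator through its peripheral eigenfunctions is classical \cite{IM50}. The central limit theorem uses Gordin's martingale approximation \cite{Gor69}, as do \cite{KW12,LL21}, and part (2) uses Mattingly's pullback construction \cite{Mat99}, as does \cite{LL21}.

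\section{Preliminaries and main results}\label{sec:prelim}

\subsection{The flow and the weighted norms}
H\"older's and Ladyzhenskaya's inequalities give
\begin{equation}\label{B}
\ip{B(u,v)}{z}=-\ip{B(u,z)}{v},\qquad |\ip{B(u,v)}{z}|\le c_0\|u\|\,\|v\|_1\|z\|^{1/2}\|z\|_1^{1/2},
\end{equation}
and we often use $\|z\|\le\|z\|_1$. Put
\[
\cX(s,t)=\{u\in L^2(s,t;H_1):\dot u\in L^2(s,t;H_{-1})\}.
\]
This space embeds continuously in $C([s,t];H)$ and compactly in $L^2(s,t;H)$ \cite[Chapter III]{Tem}.

We take for granted the classical well-posedness theory \cite[Chapter 2]{KS12}, in the following form. For every $x\in H$ and every continuous path $\omega$, equation \eqref{NS} has a unique solution $w=v+G(\omega-\omega(s))$ such that
\begin{equation}\label{v}
v\in\cX(s,t)\ \text{ for all }t>s,\qquad \dot v=\nu\Delta w-B(w,w)+f,\qquad v(s)=x.
\end{equation}
For fixed $\omega$, the norm of $v$ in $\cX(s,t)$ is bounded on bounded sets of $x$. Moreover,
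\begin{equation}\label{reg}
v\in L^2(s',t;H_2),\qquad \dot v\in L^2(s',t;H)\qquad (s<s'<t).
\end{equation}
The map $\Phi_{s,t}(x,\omega)=w(t)$ is continuous and depends only on the increments of $\omega$ in $[s,t]$. It is a flow, and $\Phi_{s+\cT,t+\cT}(x,\omega)=\Phi_{s,t}(x,\theta_\cT\omega)$, where $\theta$ is the Wiener shift. The solution is a Markov process, It\^o's formula applies to $\|w\|^2$, and $\cP_{s,t}\phi(x)=\E\phi(\Phi_{s,t}(x))$.

If $w$ and $w+e$ are solutions with the same $\omega$, then \eqref{B} gives
\[
\tfrac{d}{dt}\|e\|^2\le-2\nu\|e\|_1^2+2c_0\|e\|\|w\|_1\|e\|_1\le\big(-\nu+c_0^2\nu^{-1}\|w\|_1^2\big)\|e\|^2.
\]
Therefore
\begin{equation}\label{sync}
\|\Phi_{s,t}(y)-\Phi_{s,t}(x)\|^2\le\|y-x\|^2\exp\Big(-\nu(t-s)+\frac{c_0^2}{\nu}\int_s^t\|\Phi_{s,r}(x)\|_1^2\,dr\Big).
\end{equation}

We treat cases (i) and (ii) together. In Sections \ref{sec:mixing} and \ref{sec:limit} the phase space is $\cH=A_\infty$, \emph{which is assumed invariant}: solutions starting in $\cH$ stay there almost surely. By continuity in $\omega$, they then do so for every $\omega$. Orthogonal projection onto $\cH$ shortens paths, so $\rho$ on $\cH$ may be computed with paths in $\cH$. Using straight segments, and $R^2-r^2\ge(R-r)^2$ for $0\le r\le R$, we find
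\begin{equation}\label{rho}
\begin{gathered}
\|x-y\|\le\rho(x,y)\le\max\{V(x),V(y)\}\,\|x-y\|,\\
\rho(0,x)\le\int_0^{\|x\|}e^{\eta r^2}dr\le CV(x).
\end{gathered}
\end{equation}
Thus $(\cH,\rho)$ is complete and separable, and $\cP_1(\cH)$ is complete \cite[Theorem 6.18]{Vil09}. Let $C^1_\eta$ be the Banach space of $\phi\in C^1(\cH)$ for which
\[
\|\phi\|_\eta=\sup_{x}\frac{|\phi(x)|+\|\nabla\phi(x)\|}{V(x)}<\infty,\qquad\text{and set}\qquad[\phi]=\sup_x\frac{\|\nabla\phi(x)\|}{V(x)}.
\]
We write $\Lip_\rho(\phi)$ for the Lipschitz constant with respect to $\rho$. Then $\Lip_\rho(\phi)\le[\phi]$, so \eqref{rho} gives $\|\phi-\phi(0)\|_\eta\le C[\phi]$. Hence $[\,\cdot\,]$ is equivalent to the quotient norm on $C^1_\eta$ modulo constants.

\subsection{Main results}
Fix $\eta_0>0$ with $32\cB_0\eta_0\le\nu$. Constants may depend on $\eta$ and on the equation, but not on the initial time.

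\begin{theorem}[Ergodicity and mixing]\label{thm:mix}
Let $G_1<1/c_0$ and $0<\eta\le2\eta_0$. There is exactly one periodic invariant measure $(\mu_t)$ on $\cH$, and it belongs to $C(\R,\cP_1(\cH))$. There are $C,\gamma>0$ such that for all $s\le t$, $\mu\in\cP(\cH)$ and $\phi\in C^1_\eta$,
\[
\rho(\cP_{s,t}^*\mu,\mu_t)\le Ce^{-\gamma(t-s)}\rho(\mu,\mu_s),\qquad
\|\cP_{s,t}\phi-\mu_t(\phi)\|_\eta\le Ce^{-\gamma(t-s)}\|\phi\|_\eta.
\]
\end{theorem}

It is deduced in Section \ref{sec:mixing} from the next statement.

\begin{theorem}[Contraction]\label{thm:contr}
Let $G_1<1/c_0$ and $0<\eta\le2\eta_0$. There are $C,\gamma>0$ such that for all $s\le t$, $\phi\in C^1_\eta$ and $\mu,\mu'\in\cP(\cH)$,
\begin{align}
[\cP_{s,t}\phi]&\le Ce^{-\gamma(t-s)}[\phi],\label{gap}\\
\rho(\cP_{s,t}^*\mu,\cP_{s,t}^*\mu')&\le Ce^{-\gamma(t-s)}\rho(\mu,\mu').\label{contr}
\end{align}
\end{theorem}

The contraction in turn rests on the following theorem, which needs no condition on the Grashof numbers.

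\begin{theorem}[Compactness]\label{thm:compact}
For $0<\eta\le2\eta_0$, the operator $\cP_{0,\cT}$ is compact on $C^1_\eta$.
\end{theorem}

The last two theorems are proved in Sections \ref{sec:limit} and \ref{sec:laminar}.

\begin{theorem}[Limit theorems]\label{thm:limit}
Let $G_1<1/c_0$, $0<\eta\le\eta_0$ and $\Lip_\rho(\psi)<\infty$. Fix $s\in\R$ and $x\in\cH$, and write $w_t=\Phi_{s,t}(x)$ and $X_k=w_{s+k\cT}$. As $T,N\to\infty$,
\begin{equation}\label{LLN}
\frac1T\int_s^{s+T}\psi(w_t)\,dt\to\frac1\cT\int_0^\cT\mu_t(\psi)\,dt,\qquad \frac1N\sum_{k=0}^{N-1}\psi(X_k)\to\mu_s(\psi)
\end{equation}
in $L^2(\PP)$, hence in probability. The sums $S_N=\sum_{k=0}^{N-1}(\psi(X_k)-\mu_s(\psi))$ have a limiting variance $\sigma(s)^2=\lim N^{-1}\E S_N^2$, which is $\cT$-periodic in $s$ and independent of $x$. Finally, $S_N/\sqrt N$ converges in distribution to $\mathcal N(0,\sigma(s)^2)$.
\end{theorem}

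A \emph{random periodic solution} is a progressively measurable process $w^*$ in $H$ such that, almost surely, $\Phi_{s,t}(w^*(s))=w^*(t)$ and $w^*(t+\cT,\omega)=w^*(t,\theta_\cT\omega)$ for all $s\le t$. The filtration is the completed one generated by the past increments of $W$.

\begin{theorem}[Large viscosity]\label{thm:laminar}
Let $G_2<1/c_0$ and $0<\kappa<\nu(1-c_0^2G_2^2)$. There is a random periodic solution $w^*$, unique up to modification, and its laws form the only periodic invariant measure on $H$. For each $\tau\in\R$ there is a random time $n(\tau)$ with a finite exponential moment such that, almost surely,
\begin{equation}\label{attract}
\|\Phi_{s,t}(x)-w^*(t)\|^2\le e^{-\kappa(t-s)}\|x-w^*(s)\|^2\qquad\text{for all }x\in H,
\end{equation}
whenever $\tau\in\{s,t\}$ and $t-s>n(\tau)$. Also $\|w^*(s)\|^2=O(|s|)$ almost surely as $|s|\to\infty$. In particular, bounded sets are attracted exponentially both as $t\to\infty$ and as $s\to-\infty$.
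\end{theorem}

\begin{remark}
In the two degenerate cases of \cite{HM06,LL21}, the space $A_\infty$ is spanned by Fourier modes. Either their wave vectors are all collinear or all of equal length, and then $B(u,u)=0$ on $A_\infty$, or they are the nonzero points of a sublattice of $\Z^2$. If $f$ takes values in $A_\infty$, the Galerkin approximations stay in $A_\infty$ in both cases. So $A_\infty$ is invariant and the theorems above apply.
\end{remark}

\section{Contraction by compactness: ergodicity and mixing}\label{sec:mixing}

Throughout this section $0<\eta\le2\eta_0$. We use three properties of the flow, which are proved in the appendix. For $s<t$, let $\CM$ be the space of $h\in H^1(s,t;\R^d)$ with $h(s)=0$, normed by $\|h\|_\CM=\|\dot h\|_{L^2}$. For a sufficiently large constant $C_1\ge1$, put
\[
\Lambda=\Lambda_{s,t}(x,\omega)=C_1\exp\Big(C_1\int_s^t\|\Phi_{s,r}(x,\omega)\|_1^{4/3}\,dr\Big).
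\]
For fixed $\omega$ this is bounded on bounded sets of $x$.

\begin{proposition}[Linearization]\label{prop:lin}
Fix $s<t$ and $\omega$, and write $\Phi=\Phi_{s,t}$. There are linear maps $J(x):H\to H$ and $\cA(x):\CM\to H$, of norm at most $C\Lambda$, such that
\begin{equation}\label{taylor}
\|\Phi(x+\xi,\omega+h)-\Phi(x,\omega)-J(x)\xi-\cA(x)h\|\le C\Lambda^3(\|\xi\|+\|h\|_\CM)^2.
\end{equation}
If $x_n\rightharpoonup x$ and $\xi_n\rightharpoonup\xi$ weakly in $H$, then, strongly in $H$,
\begin{equation}\label{weakstrong}
\Phi(x_n,\omega)\to\Phi(x,\omega),\qquad J(x_n)\xi_n\to J(x)\xi,\qquad \cA(x_n)h\to\cA(x)h.
\end{equation}
\end{proposition}

The remainder in \eqref{taylor} is locally uniform, so $\Phi$ is $C^1$ in $(x,h)$. As limits of difference quotients, $J(x)\xi$ and $\cA(x)h$ are measurable in $\omega$, and they lie in $\cH$ when $x,\xi\in\cH$.

\begin{proposition}[Lyapunov structure]\label{prop:lyap}
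There is $C_*\ge1$ such that, for $0<b\le4\eta_0$, $s\le t$ and $\alpha=e^{-\nu(t-s)/2}$,
\begin{equation}\label{lyap}
\E e^{b\|\Phi_{s,t}(x)\|^2}\le C_*e^{\alpha b\|x\|^2}.
\end{equation}
If $t-s\le\cT$, then also $\E\big[\Lambda^pe^{b\|\Phi_{s,t}(x)\|^2}\big]\le C_{p,b}\,e^{\alpha b\|x\|^2}$ for every $p\ge0$.
\end{proposition}

\begin{proposition}[Dense range]\label{prop:dense}
Let $[s,t]=[0,\cT]$. For almost every $\omega$ the following holds: if $x,y\in\cH$ and $\ip{y}{\cA(x)h}=0$ for all $h\in\CM$, then $y=0$.
\end{proposition}

Let $\phi\in C^1_\eta$ and $t-s\le\cT$. The variables $\phi(\Phi_{s,t}(x))$ and $J(x)^*\nabla\phi(\Phi_{s,t}(x))$ are continuous in $x$. By Proposition \ref{prop:lyap} they are bounded in $L^2(\PP)$ on bounded sets of $x$. So we may differentiate under the expectation, and $\cP_{s,t}\phi$ is $C^1$, with
\begin{equation}\label{grad}
\ip{\nabla\cP_{s,t}\phi(x)}{\xi}=\E\ip{\nabla\phi(\Phi_{s,t}(x))}{J(x)\xi}.
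\end{equation}
The same proposition then gives
\begin{equation}\label{bdd}
|\cP_{s,t}\phi(x)|+\|\nabla\cP_{s,t}\phi(x)\|\le C\|\phi\|_\eta V(x)^{\alpha},\qquad[\cP_{s,t}\phi]\le C[\phi].
\end{equation}

\subsection{From contraction to mixing}
We first derive Theorem \ref{thm:mix}, assuming Theorem \ref{thm:contr}.

\begin{proof}[Proof of Theorem \ref{thm:mix}]
By \eqref{rho} and \eqref{lyap}, $\rho(\cP_{s',s}^*\delta_0,\delta_0)\le C$ for all $s'\le s$. So \eqref{contr} gives
\[
\rho(\cP_{s',t}^*\delta_0,\cP_{s,t}^*\delta_0)\le Ce^{-\gamma(t-s)},\qquad s'\le s\le t.
\]
Hence $\mu_t=\lim_{s\to-\infty}\cP_{s,t}^*\delta_0$ exists in $\cP_1(\cH)$, locally uniformly in $t$. This family is periodic, and it is invariant by \eqref{contr}. Each curve $t\mapsto\cP_{s,t}^*\delta_0$ is $\rho$-continuous, because solutions have continuous paths and $\rho(0,\Phi_{s,t}(0))$ is bounded in $L^2(\PP)$. Therefore $t\mapsto\mu_t$ is continuous.

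The first estimate of the theorem is \eqref{contr} with $\mu'=\mu_s$. Since $\rho(\delta_x,\mu_s)\le CV(x)$, every $\rho$-Lipschitz function $\psi$ satisfies
\begin{equation}\label{obs}
\begin{gathered}
\Lip_\rho(\cP_{s,t}\psi)\le Ce^{-\gamma(t-s)}\Lip_\rho(\psi),\\
|\cP_{s,t}\psi(x)-\mu_t(\psi)|\le Ce^{-\gamma(t-s)}\Lip_\rho(\psi)V(x).
\end{gathered}
\end{equation}
Together with \eqref{gap}, this is the second estimate. Finally, let $(\mu'_t)$ be any periodic invariant measure, and let $\psi$ be bounded and Lipschitz. Then $\mu_t'(\psi)=\mu_t'(\cP_{t-n\cT,t}\psi)\to\mu_t(\psi)$ by \eqref{obs} and dominated convergence. So $\mu_t'=\mu_t$. In particular $\mu_t$ does not depend on $\eta$.
\end{proof}

\subsection{Weak irreducibility}
The hypothesis on $G_1$ enters only here.

\begin{proposition}\label{prop:irr}
Let $G_1<1/c_0$ and $R,\varepsilon>0$. There are an integer $N$ and an event of positive probability, determined by the noise on $[0,N\cT]$, on which
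\[
\rho(\Phi_{0,N\cT}(x),\Phi_{0,N\cT}(y))\le\varepsilon\qquad\text{whenever }\|x\|,\|y\|\le R.
\]
\end{proposition}

\begin{proof}
Take $s=0$ in \eqref{v}, and suppose that $|\omega|\le\beta$ on $[0,t]$. Pairing the equation with $v=w-G\omega$ and using \eqref{B}, we get on this interval
\[
\tfrac{d}{dr}\|v\|^2\le-2\nu\|w\|_1^2+2\ip fw+C\beta(1+\|w\|_1^2)\le-\nu_\beta\|w\|_1^2+K_\beta,
\]
where $\nu_\beta=\nu-C\beta$ and $K_\beta=\nu^3G_1^2+C\beta$. Since $c_0G_1<1$, we can fix $\beta$ so small that $\nu_\beta>0$ and $c:=\nu-c_0^2K_\beta/(\nu\nu_\beta)>0$.

Let $\|x\|\le R$. Integration gives $\nu_\beta\int_0^t\|w\|_1^2\le R^2+K_\beta t$. Since $\|w\|_1^2\ge\frac12\|v\|^2-\|G\omega\|^2$, the differential inequality also bounds $\|w(t)\|$ by a constant depending on $R$ but not on $t$. By \eqref{sync} and \eqref{rho}, the distance in the statement is therefore at most $C_Re^{-cN\cT/2}$ on the event $\{\sup_{[0,N\cT]}|W|\le\beta\}$. This event has positive probability for every $N$.
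\end{proof}

\subsection{Compactness of the period operator}
Write $P=\cP_{0,\cT}$ and $\Phi=\Phi_{0,\cT}$. In this subsection $\Omega$ is the space of paths on $[0,\cT]$. For $h\in\CM$, let $D_h$ be the derivative in the direction $h$, and let $W(h)=\int_0^\cT\dot h\cdot dW$. Recall that
\begin{equation}\label{ibp}
\E[D_hZ]=\E[Z\,W(h)]
\end{equation}
whenever $Z$ is $C^1$ along lines parallel to $h$ and $Z,D_hZ\in L^2(\PP)$. For $\|h\|_\CM=1$, this is one-dimensional integration by parts in the standard normal variable $W(h)$, which is independent of $W-W(h)h$.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
A bounded sequence in $C^1_\eta$ is bounded and equi-Lipschitz on each ball. As $\cH$ is separable, it has a pointwise convergent subsequence. The image of this subsequence under $P$ is Cauchy, provided that we prove
\begin{equation}\label{claim}
\|\phi_n\|_\eta\le1\ \text{ and }\ \phi_n\to0\text{ pointwise}\quad\Longrightarrow\quad\|P\phi_n\|_\eta\to0.
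\end{equation}
Indeed, one applies \eqref{claim} to differences of terms of the subsequence.

Suppose that \eqref{claim} fails. Along a subsequence there are then $\varepsilon>0$, points $x_n\in\cH$ and unit vectors $\xi_n\in\cH$ with
\begin{equation}\label{bad}
|P\phi_n(x_n)|+\ip{\nabla P\phi_n(x_n)}{\xi_n}\ge\varepsilon V(x_n).
\end{equation}
The sequence $x_n$ is bounded, because $\alpha<1$ in \eqref{bdd}. Put
\[
Z_n=\phi_n(\Phi(x_n)),\qquad Y_n=\nabla\phi_n(\Phi(x_n)).
\]
Both are bounded in $L^2(\PP)$ by \eqref{lyap}. After a further extraction, $x_n\rightharpoonup x$ and $\xi_n\rightharpoonup\xi$ in $\cH$, and $Y_n\rightharpoonup Y$ in $L^2(\Omega;\cH)$.

By \eqref{weakstrong} and equicontinuity of the $\phi_n$, we have $Z_n\to0$ for every $\omega$. Hence $Z_n\rightharpoonup0$ in $L^2(\PP)$. By \eqref{weakstrong} and the bound on $\E\Lambda^4$,
\begin{equation}\label{strong}
J(x_n)\xi_n\to J(x)\xi,\qquad\cA(x_n)h\to\cA(x)h\qquad\text{strongly in }L^2(\Omega;\cH).
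\end{equation}

We show that $Y=0$. Let $\ell(\omega)$ be a finite real linear combination of the coordinates $\omega_l(r)$. Since $D_hZ_n=\ip{Y_n}{\cA(x_n)h}$, formula \eqref{ibp} applied to $e^{i\ell}Z_n$ reads
\[
\E\big[e^{i\ell}\ip{Y_n}{\cA(x_n)h}\big]=\E\big[Z_n\,e^{i\ell}\,(W(h)-i\ell(h))\big].
\]
Letting $n\to\infty$ gives $\E[e^{i\ell}\ip{Y}{\cA(x)h}]=0$. A finite signed measure on $\Omega$ is determined by its Fourier transform, so $\ip{Y}{\cA(x)h}=0$ almost surely. Taking $h$ in a countable dense subset of $\CM$, we see that almost surely this holds for all $h$. Proposition \ref{prop:dense} gives $Y=0$.

Now $P\phi_n(x_n)=\E Z_n\to0$. By \eqref{grad} and \eqref{strong}, also
\[
\ip{\nabla P\phi_n(x_n)}{\xi_n}=\E\ip{Y_n}{J(x_n)\xi_n}\to\E\ip{Y}{J(x)\xi}=0.
\]
This contradicts \eqref{bad}.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
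The operator $P$ fixes constants, so it induces a compact operator on the complexification of $C^1_\eta$ modulo constants. We claim that its spectral radius is less than one. Otherwise, by the Riesz--Schauder theorem, there are a nonconstant complex function $\phi\in C^1_\eta$ and a number $\lambda$ with $|\lambda|\ge1$ such that $P\phi-\lambda\phi$ is constant.

For $x,y\in\cH$ let $x_n=\Phi_{0,n\cT}(x)$ and $y_n=\Phi_{0,n\cT}(y)$, with the same noise. Then for every $n$,
\begin{equation}\label{max}
|\phi(x)-\phi(y)|\le|\lambda^n(\phi(x)-\phi(y))|=|P^n\phi(x)-P^n\phi(y)|\le\E|\phi(x_n)-\phi(y_n)|.
\end{equation}
By \eqref{lyap}, $\E V(x_n)$ and $\E V(y_n)$ are at most $2C_*$ for large $n$. Hence $D=\sup_{x,y}|\phi(x)-\phi(y)|$ is finite, and it is positive by assumption.

Define $R$ by $e^{\eta R^2}=8C_*$. For large $n$, both $x_n$ and $y_n$ have norm at most $R$ with probability at least $1/2$. Apply Proposition \ref{prop:irr} with this $R$ and $\varepsilon=D/(2\Lip_\rho(\phi))$, and let $p>0$ be the probability of its event. By periodicity and independence of increments, $|\phi(x_{n+N})-\phi(y_{n+N})|\le D/2$ with probability at least $p/2$. So \eqref{max} gives $|\phi(x)-\phi(y)|\le(1-p/4)D$ for all $x,y$. This contradiction proves the claim.

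Consequently $[P^n\phi]\le Ce^{-\gamma n\cT}[\phi]$ for some $\gamma>0$. Any interval $[s,t]$ consists of whole periods $[k\cT,(k+1)\cT]$ and at most two shorter pieces. Using \eqref{bdd} on these pieces, we obtain \eqref{gap}.

It remains to pass to measures. The Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil03} states that, for all $\mu,\mu'\in\cP(\cH)$,
\[
\rho(\mu,\mu')=\sup\{\mu(\phi)-\mu'(\phi):\ \phi\text{ bounded},\ \Lip_\rho(\phi)\le1\}.
\]
So \eqref{contr} follows if $\Lip_\rho(\cP_{s,t}\phi)\le Ce^{-\gamma(t-s)}$ for each such $\phi$. Let $\Pi_n$ be finite-rank orthogonal projections increasing to the identity of $\cH$. Let $m_n$ be a probability measure on $\Pi_n\cH$ with a smooth density supported in the unit ball, and set
\[
\phi_n(x)=\int\phi\big((1-\tfrac1n)\Pi_nx+\tfrac1nz\big)\,m_n(dz).
\]
These functions are smooth and converge to $\phi$ boundedly and pointwise. The local Lipschitz constant of $\phi$ at a point $u$ is at most $V(u)$. By convexity, the argument of $\phi$ above has squared norm at most $\|x\|^2+1/n$. Thus $[\phi_n]\le e^{\eta/n}$. Apply \eqref{gap} to $\phi_n$ and let $n\to\infty$.
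\end{proof}

\section{Laws of large numbers and the central limit theorem}\label{sec:limit}

This section proves Theorem \ref{thm:limit}. Constants may now depend on $\psi$ and $x$.

\subsection{The laws of large numbers}
Here it suffices that $\eta\le2\eta_0$. Put $\psi_t=\psi-\mu_t(\psi)$, so that $|\psi_t|\le CV$ by \eqref{rho}. For $s\le r\le t$, the Markov property, \eqref{obs} and \eqref{lyap} give
\[
|\E[\psi_r(w_r)\psi_t(w_t)]|=|\E[\psi_r(w_r)\,\cP_{r,t}\psi_t(w_r)]|\le Ce^{-\gamma(t-r)}\E V(w_r)^2\le Ce^{-\gamma(t-r)}.
\]
The averages $\frac1T\int_s^{s+T}\psi_t(w_t)\,dt$ and $\frac1N\sum_{k<N}\psi_s(X_k)$ therefore have second moments $O(1/T)$ and $O(1/N)$. Since $t\mapsto\mu_t(\psi)$ is continuous and periodic, \eqref{LLN} follows.

\subsection{The central limit theorem along periodic times}
We use the following case of the martingale central limit theorem \cite[Corollary 3.1]{HH80}. Let $Z_k$ be martingale differences with $\sup_k\E Z_k^4<\infty$, and suppose that the averages of their conditional variances converge in probability to a constant $\sigma^2$. Then $N^{-1/2}\sum_{k=1}^NZ_k$ converges in distribution to $\mathcal N(0,\sigma^2)$.

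Let $\eta\le\eta_0$ and $Q=\cP_{s,s+\cT}$. By \eqref{obs}, the series $\chi=\sum_{k\ge0}Q^k\psi_s$ defines a $\rho$-Lipschitz function with $\chi-Q\chi=\psi_s$. The variables $Z_k=\chi(X_k)-Q\chi(X_{k-1})$ are martingale differences, and
\[
S_N=\sum_{k=1}^NZ_k+\chi(X_0)-\chi(X_N).
\]
Since $|\chi|+|Q\chi|\le CV$, estimate \eqref{lyap} shows that $Z_k$ and $\chi(X_k)$ are bounded in $L^4(\PP)$.

The conditional variance of $Z_k$ is $q(X_{k-1})$, where $q=Q(\chi^2)-(Q\chi)^2$. The functions $\chi^2$ and $(Q\chi)^2$ have local Lipschitz constants at most $CV^2$. They are therefore Lipschitz for the metric $\rho$ built with $2\eta$ in place of $\eta$, and so is $q$, by \eqref{obs}. The law of large numbers for that metric gives
\[
\frac1N\sum_{k=0}^{N-1}q(X_k)\to\sigma(s)^2:=\mu_s(q)\qquad\text{in }L^2(\PP).
\]
This yields the central limit theorem and also $N^{-1}\E S_N^2\to\sigma(s)^2$. Neither $q$ nor $\mu_s$ depends on $x$, and both are unchanged when $s$ is replaced by $s+\cT$. \qed

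\section{Large viscosity: a single attracting solution}\label{sec:laminar}

We prove Theorem \ref{thm:laminar}, with no assumption on $A_\infty$. Put $K=\nu^3G_2^2$. For $0<\beta\le\eta_0$, inequality \eqref{ito} of the appendix with the constant weight $a=\beta$ gives
\[
\E\exp\Big(\beta(\nu-2\cB_0\beta)\int_s^t\|\Phi_{s,r}(x)\|_1^2\,dr\Big)\le e^{\beta\|x\|^2+\beta K(t-s)}.
\]
The assumption on $\kappa$ means that $\nu^2(\nu-\kappa)/c_0^2>K$. Fix $\beta$ so small that $(\nu-2\cB_0\beta)\nu(\nu-\kappa)/c_0^2>K$. By Markov's inequality there is $c>0$ such that
\begin{equation}\label{dev}
\begin{gathered}
\PP(D_{s,t}(x))\le Ce^{\beta\|x\|^2-c(t-s)},\qquad\text{where}\\
D_{s,t}(x)=\Big\{\frac{c_0^2}{\nu}\int_s^t\|\Phi_{s,r}(x)\|_1^2\,dr>(\nu-\kappa)(t-s-2)\Big\}.
\end{gathered}
\end{equation}

\emph{Existence.} Let $s_n=-n\cT$ and $y_n=\Phi_{s_{n+1},s_n}(0)$, and fix $t\in\cT\Z$. By \eqref{lyap}, \eqref{dev} and the Borel--Cantelli lemma, almost surely, for all large $n$, we have $\|y_n\|\le n$ and $D_{s_n,t}(0)$ does not occur. Then \eqref{sync} gives
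\[
\|\Phi_{s_{n+1},t}(0)-\Phi_{s_n,t}(0)\|^2=\|\Phi_{s_n,t}(y_n)-\Phi_{s_n,t}(0)\|^2\le n^2e^{-\kappa(t-s_n)}.
\]
So $w^*(t)=\lim_n\Phi_{s_n,t}(0)$ exists for all $t\in\cT\Z$ on a set of full measure, and this set is $\theta_\cT$-invariant. By continuity of the flow, the limit exists on that set for every real $t$, and $\Phi_{s,t}(w^*(s))=w^*(t)$. The process is continuous and adapted. Shifting $n$ by one gives $w^*(t+\cT,\omega)=w^*(t,\theta_\cT\omega)$. By \eqref{lyap} and Fatou's lemma, $\E e^{\beta\|w^*(t)\|^2}\le C_*$.

\emph{Attraction.} For integers $j<k$ let $D_{j,k}^*=D_{j,k}(w^*(j))$. Since $w^*(j)$ is independent of the later increments of $W$, \eqref{dev} gives $\PP(D_{j,k}^*)\le Ce^{-c(k-j)}$. Let $n(\tau)$ be the supremum of $k-j$ over the pairs with $j=\lfloor\tau\rfloor$ or $k=\lceil\tau\rceil$ for which $D^*_{j,k}$ occurs, and let $n(\tau)=0$ if there are none. It has an exponential tail. If $\tau\in\{s,t\}$ and $t-s>n(\tau)$, then $D^*_{\lfloor s\rfloor,\lceil t\rceil}$ does not occur. Hence $c_0^2\nu^{-1}\int_s^t\|w^*\|_1^2\le(\nu-\kappa)(t-s)$, and \eqref{sync} gives \eqref{attract}.

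Next, \eqref{ito} with $a=\beta$ and the maximal inequality for supermartingales give
\[
\PP\Big(\sup_{j\le r\le j+1}\|w^*(r)\|^2>|j|\Big)\le Ce^{-\beta|j|}.
\]
By the Borel--Cantelli lemma, $\|w^*(s)\|^2=O(|s|)$.

\emph{Uniqueness.} Let $w'$ be another random periodic solution. The law of $w'(t-n\cT)-w^*(t-n\cT)$ does not depend on $n$. Applying \eqref{attract} with $s=t-n\cT$ and letting $n\to\infty$, we get $w'(t)=w^*(t)$ almost surely.

The laws $\mu_t$ of $w^*(t)$ are periodic, and they are invariant by independence of increments. For $\phi\in C_b(H)$ and $x\in H$, pullback attraction gives $\cP_{t-n\cT,t}\phi(x)\to\mu_t(\phi)$. Integrating against any periodic invariant measure at time $t$ shows that it equals $\mu_t$. \qed

\section{Appendix}

\subsection{The linearized equation}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $w(r)=\Phi_{s,r}(x,\omega)$ and $L(r)u=\nu\Delta u+\widetilde B(w(r),u)$. By \eqref{B} and $\|\mathcal Ku\|_{L^\infty}\le C\|u\|_1$, the operators $L(r):H_1\to H_{-1}$ are bounded uniformly on $[s,t]$. By \eqref{B} and Young's inequality,
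\begin{equation}\label{coercive}
2\ip{Lu}{u}\le-2\nu\|u\|_1^2+2c_0\|w\|_1\|u\|^{3/2}\|u\|_1^{1/2}\le-\nu\|u\|_1^2+C\|w\|_1^{4/3}\|u\|^2.
\end{equation}
Let $\xi\in H$ and $q\in L^2(s,t;H_{-1})$. The Galerkin method and Gronwall's lemma give a unique solution $u\in\cX(s,t)$ of $\dot u=Lu+q$, $u(s)=\xi$, and it satisfies
\begin{equation}\label{energy}
\sup_{[s,t]}\|u\|^2+\int_s^t\|u\|_1^2\le\Lambda^2\Big(\|\xi\|^2+\int_s^t\|q\|_{-1}^2\Big).
\end{equation}
This fixes the constant $C_1$. Take $q=G\dot h$ and define $J(x)\xi+\cA(x)h=u(t)$. The norm bounds follow from \eqref{energy}.

Let $w+e$ be the solution with data $(x+\xi,\omega+h)$. Then $\dot e=Le-B(e,e)+G\dot h$. Since $\ip{B(e,e)}{e}=0$, the function $e$ also obeys \eqref{energy} with $q=G\dot h$. The difference $e-u$ starts from zero and solves the linear equation with $q=-B(e,e)$. As $\|B(e,e)\|_{-1}\le c_0\|e\|\|e\|_1$, a second use of \eqref{energy} gives \eqref{taylor}.

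Now let $x_n\rightharpoonup x$, and let $w_n,v_n$ be the corresponding solutions of \eqref{v}. The $v_n$ are bounded in $\cX(s,t)$. So every subsequence has a further subsequence converging weakly in $\cX(s,t)$ and strongly in $L^2(s,t;H)$. This suffices to pass to the limit in \eqref{v}. By uniqueness, $w_n\to w$ in $L^2(s,t;H)$. The bound on $e$, started at time $r$, gives $\|w_n(t)-w(t)\|\le\Lambda\|w_n(r)-w(r)\|$. Integrating in $r$ proves the first limit in \eqref{weakstrong}.

Finally, by \eqref{taylor}, the vector $J(x_n)\xi_n+\cA(x_n)h$ differs from
\[
\varepsilon^{-1}\big(\Phi(x_n+\varepsilon\xi_n,\omega+\varepsilon h)-\Phi(x_n,\omega)\big)
\]
by $O(\varepsilon)$, uniformly in $n$. For fixed $\varepsilon$, this quotient converges strongly to the same quotient at $(x,\xi)$. The other two limits follow.
\end{proof}

\subsection{Exponential moments}

\begin{proof}[Proof of Proposition \ref{prop:lyap}]
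Let $a$ be a positive nondecreasing $C^1$ function of time, and let $K=\cB_0+\|f\|_\infty^2/\nu=\nu^3G_2^2$. The local martingale $M_t=2\int_s^ta\ip{w}{G\,dW}$ has quadratic variation $[M]_t\le4\cB_0\int_s^ta^2\|w\|^2$. It\^o's formula and $2\ip fw\le\nu\|w\|_1^2+\|f\|_\infty^2/\nu$ give
\begin{equation}\label{ito}
\begin{split}
a(t)\|w(t)\|^2&+\int_s^t(\nu a-\dot a-2\cB_0a^2)\|w\|_1^2\,dr\\
&\le a(s)\|x\|^2+K\int_s^ta\,dr+M_t-\tfrac12[M]_t.
\end{split}
\end{equation}
Here $\exp(M-\frac12[M])$ is a supermartingale with initial value one. Choose $a(r)=be^{-\nu(t-r)/2}$. Since $8\cB_0b\le\nu$, we have $\nu a-\dot a-2\cB_0a^2\ge\nu a/4\ge\nu\alpha b/4$. Therefore
\[
\E\exp\Big(b\|w(t)\|^2+\frac{\nu\alpha b}{4}\int_s^t\|w\|_1^2\,dr\Big)\le e^{8K\eta_0/\nu}\,e^{\alpha b\|x\|^2}.
\]
This contains \eqref{lyap}. It also gives the bound involving $\Lambda^p$, because $z^{4/3}\le\varepsilon z^2+C_\varepsilon$ for all $z\ge0$ and $\varepsilon>0$.
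\end{proof}

\subsection{Density of the range}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Almost every path $\omega$ has the following property:
\begin{equation}\label{rough}
\text{for a.e.\ $r$, there is no $b\in\R^d\setminus\{0\}$ such that $b\cdot\omega$ is differentiable at $r$.}
\end{equation}
Indeed, for fixed $r$ the vectors $\zeta_n=2^{n/2}(W(r+2^{1-n})-W(r+2^{-n}))$ are independent and standard normal, so almost surely they are dense in $\R^d$. Differentiability of $b\cdot W$ at $r$ forces $b\cdot\zeta_n\to0$, and hence $b=0$. Fubini's theorem gives \eqref{rough}.

Fix such a path. The rest of the argument is deterministic. Let $y$ be orthogonal to the range of $\cA(x)$. The adjoint $L^*$ also satisfies \eqref{coercive}, so there is $U\in\cX(0,\cT)$ with $\dot U=-L^*U$ and $U(\cT)=y$. For $u\in\cX(r_0,\cT)$, the function $\ip Uu$ is absolutely continuous on $[r_0,\cT]$, and
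\begin{equation}\label{pair}
\tfrac{d}{dr}\ip Uu=\ip{U}{\dot u-Lu}.
\end{equation}
In particular $0=\ip{y}{\cA(x)h}=\int_0^\cT\ip{U}{G\dot h}\,dr$ for all $h$. Hence $\ip U{g_l}\equiv0$ for each $l$.

Suppose that $g\in H$ is smooth and $\ip Ug\equiv0$. By \eqref{pair}, $\ip U{Lg}=0$ almost everywhere. Substituting $w=v+G\omega$, we obtain
\[
a(r)+b(r)\cdot\omega(r)=0,\qquad a=\ip{U}{\nu\Delta g+\widetilde B(v,g)},\quad b_l=\ip{U}{\widetilde B(g,g_l)}.
\]
The map $\widetilde B(\cdot,g)$ is bounded from $H_2$ to $H_1$ and from $H$ to $H_{-1}$. By \eqref{reg}, $\widetilde B(v,g)$ therefore lies in $\cX(r_0,\cT)$ for every $r_0>0$. So $a$ and $b$ are locally absolutely continuous on $(0,\cT]$, and the identity holds at every point there. If $a$ and $b$ are differentiable at $r_1$, then so is
\[
r\mapsto b(r_1)\cdot\omega(r)=-a(r)-(b(r)-b(r_1))\cdot\omega(r),
\]
because $\omega$ is continuous. By \eqref{rough}, $b=0$ almost everywhere, and hence everywhere. Thus $\ip{U}{\widetilde B(g,g_l)}\equiv0$ for each $l$.

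By induction, $U(r)$ is orthogonal to every $A_k$. Taking $r=\cT$ shows that $y\in\cH$ is orthogonal to $A_\infty=\cH$, so $y=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DD08} G. Da Prato and A. Debussche, \emph{2D stochastic Navier--Stokes equations with a time-periodic forcing term}, J. Dynam. Differential Equations 20 (2008), 301--335.

\bibitem{FS13} P. Friz and A. Shekhar, \emph{Doob--Meyer for rough paths}, Bull. Inst. Math. Acad. Sin. (N.S.) 8 (2013), 73--84.

\bibitem{Gor69} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969), 739--741.

\bibitem{HM06} M. Hairer and J. C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. 164 (2006), 993--1032.

\bibitem{HM08} M. Hairer and J. C. Mattingly, \emph{Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations}, Ann. Probab. 36 (2008), 2050--2091.

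\bibitem{HM11} M. Hairer and J. C. Mattingly, \emph{A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs}, Electron. J. Probab. 16 (2011), 658--738.

\bibitem{HH80} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{IM50} C. T. Ionescu Tulcea and G. Marinescu, \emph{Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math. 52 (1950), 140--147.

\bibitem{KW12} T. Komorowski and A. Walczuk, \emph{Central limit theorem for Markov processes with spectral gap in the Wasserstein metric}, Stochastic Process. Appl. 122 (2012), 2155--2184.

\bibitem{KNS20} S. Kuksin, V. Nersesyan and A. Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. 30 (2020), 126--187.

\bibitem{KS12} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

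\bibitem{LLL26} Z. Lian, R. Liu and K. Lu, \emph{Unique ergodicity for the projective process of the 2D Navier--Stokes equation with nondegenerate noise}, arXiv:2608.18075.

\bibitem{LinLL26} Q. Lin, R. Liu and K. Lu, \emph{Spectral gap for the stochastic primitive equations under degenerate Brownian forcing}, arXiv:2610.05814.

\bibitem{LL21} R. Liu and K. Lu, \emph{Statistical properties of 2D Navier--Stokes equations with time-periodic forcing and degenerate stochastic forcing}, arXiv preprint, May 2021.

\bibitem{LL22} R. Liu and K. Lu, \emph{Exponential mixing and limit theorems of quasi-periodically forced 2D stochastic Navier--Stokes equations in the hypoelliptic setting}, arXiv:2205.14348.

\bibitem{LL26} R. Liu and K. Lu, \emph{Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise}, arXiv:2608.28459.

\bibitem{Mat99} J. C. Mattingly, \emph{Ergodicity of 2D Navier--Stokes equations with random forcing and large viscosity}, Comm. Math. Phys. 206 (1999), 273--288.

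\bibitem{MP06} J. C. Mattingly and \'E. Pardoux, \emph{Malliavin calculus for the stochastic 2D Navier--Stokes equation}, Comm. Pure Appl. Math. 59 (2006), 1742--1790.

\bibitem{Nua06} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Tem} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{Vil03} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

\bibitem{Vil09} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
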